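\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nr}{\mathbb{R}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Sectional genus and irregularity]{Fujita's inequality for the sectional genus of surfaces of degree at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita conjectured that the sectional genus $g(L)$ of a polarized manifold $(X,L)$ is at least its irregularity $q$. For surfaces of non-negative Kodaira dimension, Fukuma conjectured that $K_X\cdot L\geq 2q-4$.

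We prove both inequalities for all nef and big line bundles with $L^2\geq 2$ on complex surfaces, with no assumption on the sections of $L$. They follow from the bound
\[
K_X\cdot L^{n-1}\ \geq\ \frac{n+1}{n}\,(q-n)\,\eps(L)^{n-1},
\]
which we establish for every non-uniruled $n$-fold. Here $\eps(L)$ is the Seshadri constant at a very general point. For surfaces with $L^2=1$ we obtain only $g(L)\geq 3q/4$.
\end{abstract}

\maketitle

\section{Introduction}

An ample curve $C$ on a surface $X$ has arithmetic genus at least $q=h^1(\co_X)$. Two classical results turn this into an inequality between intersection numbers:
\begin{itemize}
\item[i)] Kodaira vanishing, by which $H^1(\co_X)$ injects into $H^1(\co_C)$.
\item[ii)] The adjunction formula, which computes $h^1(\co_C)$ from the numerical class of $C$.
\end{itemize}
The resulting inequality makes sense for ample classes which contain no curve at all, and these are the subject of this note.

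Let $X$ be a smooth connected projective variety of dimension $n$ over $\nc$, with irregularity $q$, and let $L$ be a nef and big line bundle on $X$. The sectional genus of $L$ is defined by
\[
2g(L)-2=(K_X+(n-1)L)\cdot L^{n-1}.
\]
Fujita's conjecture \cite{Fuj}, see also \cite{BS}, asserts that $g(L)\geq q$. It was stated for ample $L$, and studied for nef and big $L$ by Fukuma. For surfaces, Fukuma proved it when $\kappa(X)\leq 1$ and when $h^0(L)>0$ \cite{Fk1}. This leaves line bundles without sections on surfaces of general type. He also conjectured that $K_X\cdot L\geq 2q-4$ whenever $\kappa(X)\geq 0$, and proved this under additional hypotheses \cite{Fk2}.

Our substitute for a section of $L$ is the Seshadri constant
\[
\eps(L;x):=\inf_{\Gamma\ni x}\frac{L\cdot\Gamma}{\mult_x\Gamma},
\]
where $\Gamma$ runs over the integral curves through $x$. We write $\eps(L)$ for its value at a very general point.

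\setcounter{thm}{4}
\begin{thm}
Let $X$ be an $n$-fold which is not uniruled, and let $L$ be nef and big. Then
\[
K_X\cdot L^{n-1}\geq \frac{n+1}{n}\,(q-n)\,\eps(L)^{n-1}.
\]
\end{thm}

For curves this is the equality $\deg K_X=2q-2$. To prove it, we let a point move along a curve in $X$, and twist the high powers of $L$ by numerically trivial line bundles which depend on the point. The sections form a vector bundle on the curve. Riemann-Roch computes its degree, and Taylor expansion at the moving point bounds this degree from above. The irregularity enters through the twist.

On a surface with $\kappa(X)\geq0$ and $L^2\geq 2$, either $\eps(L)\geq 4/3$, or there is a fibration whose fibres have degree one. This leads to our main result:

\setcounter{thm}{8}
\begin{thm}
Let $X$ be a surface, and let $L$ be nef and big.
\begin{itemize}
\item[i)] If $L^2\geq 2$, then $g(L)\geq q$. If moreover $\kappa(X)\geq 0$, then
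\[
K_X\cdot L\geq 2q-4.
\]
\item[ii)] If $L^2=1$, then $g(L)\geq \frac34\, q$.
\end{itemize}
\end{thm}

Part i) is sharp. For an ample $L$ with $L^2\geq2$ on a surface of general type, we show that $g(L)=q$ holds only on a product of two curves. We do not prove the two conjectures for $L^2=1$, and in higher dimensions we obtain Fujita's inequality only under a hypothesis on $\eps(L)$. Section 4 contains an application to a question of Mendes Lopes, Pardini and Pirola on curves of small genus.

\setcounter{thm}{0}
\section{Bounding the irregularity by Seshadri constants}

Throughout, $n$-folds and surfaces are complex, smooth, connected and projective. The slope of a vector bundle $E$ on a curve is $\mu(E)=\deg E/\rk E$.

Until the end of the proof of Prop.~\ref{prop:bary} we assume that $L$ is very ample. We set $d:=L^n$, and fix a smooth curve $C\subset X$ which is the complete intersection of $n-1$ members of $|L|$. Let $\pi: C\times X\to C$ be the projection, and let $\sigma\subset C\times X$ be the graph of the inclusion, which we identify with $C$. The pull-back of $c_1(L)$ to $C\times X$ is again denoted by $L$.

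\begin{lem}\label{lem:class}
There is a class $P\in H^1(C,\nq)\otimes H^1(X,\nq)$ of type $(1,1)$ on $C\times X$ such that
\[
P\cdot\sigma=-2q,\qquad P^2\cdot L^{n-1}=-2q.
\]
\end{lem}

\begin{proof}
By the Lefschetz hyperplane theorem, restriction identifies $H^1(X,\nq)$ with a Hodge substructure $W\subset H^1(C,\nq)$. The intersection form is a polarization, so $H^1(C,\nq)=W\oplus W^\perp$ as Hodge structures. Choose a symplectic basis $\{a_i,b_i\}$ of $H^1(C,\nq)$ whose first $q$ pairs span $W$. The K\"unneth component of the diagonal of $C\times C$ in $H^1\otimes H^1$ is
\[
\sum_i\delta_i,\qquad \delta_i:=b_i\otimes a_i-a_i\otimes b_i.
\]
We have $\delta_i^2=-2$, and $\delta_i\cdot\delta_j=0$ for $i\neq j$. The projection of this component to $W\otimes W$ is $\delta_W:=\delta_1+\dots+\delta_q$, which is therefore of type $(1,1)$. Both its square and its degree on the diagonal equal $-2q$.

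Let $P\in W\otimes H^1(X,\nq)$ be the class which restricts to $\delta_W$ on $C\times C$. Since $C\times C\subset C\times X$ has class $L^{n-1}$ and its diagonal is $\sigma$, the claim follows.
\end{proof}

Put $M:=L+\frac dn P$. By the Lefschetz theorem on $(1,1)$-classes, there are an integer $N>0$ and a line bundle $\cm$ on $C\times X$ with rational Chern class $NM$. Its restrictions $\cm_c$ to the fibres of $\pi$ are numerically equivalent to $NL$, so $\cm$ is $\pi$-ample. After replacing $\cm$ by a power, we may assume that $R^i\pi_*\cm^m=0$ for all $i,m>0$. Then
\[
\ce_m:=\pi_*\cm^m
\]
is a vector bundle on $C$ with fibres $H^0(X,\cm_c^m)$.

\begin{cor}\label{cor:slope}
We have
\[
\lim_{m\to\infty}\frac{\mu(\ce_m)-\deg(\cm^m|_\sigma)}{mN}=\frac{(q-n)\,d}{n}.
\]
\end{cor}

\begin{proof}
The classes $L^{n+1}$, $L^n\cdot P$ and $P^3$ vanish because of their K\"unneth types. Hence Lemma \ref{lem:class} gives
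\[
M^{n+1}=\binom{n+1}{2}\frac{d^2}{n^2}\,(-2q)=-\frac{(n+1)\,q\,d^2}{n},
\qquad
M\cdot\sigma=d-\frac{2qd}{n}.
\]
Riemann-Roch on $X$, on $C\times X$ and on $C$ yields
\begin{eqnarray*}
\rk\ce_m&=&\frac{(mN)^n}{n!}\,d+O(m^{n-1}),\\
\deg\ce_m&=&\frac{(mN)^{n+1}}{(n+1)!}\,M^{n+1}+O(m^n).
\end{eqnarray*}
So $\mu(\ce_m)/mN$ tends to $-qd/n$, and it remains to subtract $M\cdot\sigma$.
\end{proof}

Next we bound $\mu(\ce_m)$ from above. Comparisons of this kind are familiar from diophantine approximation \cite{FW}, as is the use of classes like $M$, which are negative on a diagonal \cite{Vo}.

Fix a filtration by subbundles
\begin{equation}\label{eq:flag}
0=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_l=\Omega^1_X|_C
\end{equation}
with non-zero semistable quotients $G_j:=\Omega_j/\Omega_{j-1}$. We do not require the slopes to be ordered. Let $\nu=(\nu_1,\dots,\nu_n)$ be the list $\mu(G_1),\dots,\mu(G_l)$, in which $\mu(G_j)$ is repeated $\rk G_j$ times. Thus
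\begin{equation}\label{eq:sum}
\nu_1+\dots+\nu_n=K_X\cdot L^{n-1}.
\end{equation}
For $t>0$ we denote by $\Sigma_t$ the simplex $\{a\in\nr^n_{\geq0}: a_1+\dots+a_n\leq t\}$.

The points $x$ with $\eps(L;x)\neq\eps(L)$ lie in a countable union of proper subvarieties \cite[Sect.~5.1]{La}. If $C$ is very general, it therefore contains only countably many of them.

\begin{prop}\label{prop:bary}
Let $C$ be very general. For every filtration \eqref{eq:flag} there is a convex body $\Delta\subset\nr^n_{\geq0}$ of volume $d/n!$ which contains $\Sigma_{\eps(L)}$, and whose barycentre $\beta$ satisfies
\[
\nu_1\beta_1+\dots+\nu_n\beta_n\geq\frac{(q-n)\,d}{n}.
\]
\end{prop}

\begin{proof}
Order $\nn^l$ first by the total degree $|k|$, and then lexicographically. Let $k^+$ be the successor of $k$. In a local frame of $\Omega^1_X|_C$ adapted to \eqref{eq:flag}, a monomial has a multidegree $k\in\nn^l$, where $k_j$ counts the factors belonging to $G_j$. A change of adapted frame turns it into a combination of monomials of multidegree $\geq k$. Hence the monomials of degree $|k|$ and multidegree $\geq k$ span a subbundle of $S^{|k|}(\Omega^1_X|_C)$.

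Let $\ci$ be the ideal sheaf of $\sigma$, so that $\ci^p/\ci^{p+1}\cong S^p(\Omega^1_X|_C)$. The preimages of these subbundles form a decreasing sequence of ideals $\ci_k$, with
\[
\ci_k/\ci_{k^+}\cong G^k:=S^{k_1}G_1\otimes\dots\otimes S^{k_l}G_l.
\]
Since the characteristic is zero, $G^k$ is semistable, of slope $\sum_jk_j\mu(G_j)$.

Set $\ce_m^k:=\pi_*(\cm^m\otimes\ci_k)$. We have injections of sheaves
\begin{equation}\label{eq:gr}
\ce_m^k/\ce_m^{k^+}\longrightarrow G^k\otimes\cm^m|_\sigma.
\end{equation}
In particular the $\ce_m^k$ are subbundles of $\ce_m$. Their intersection is zero, so they vanish for large $k$. If $r_{m,k}$ denotes the rank of the left hand side of \eqref{eq:gr}, then semistability gives
\begin{equation}\label{eq:deg}
\deg\ce_m\leq\sum_k r_{m,k}\Bigl(\sum_jk_j\mu(G_j)+\deg(\cm^m|_\sigma)\Bigr).
\end{equation}

Choose a point $c\in C$ with $\eps(L;c)=\eps(L)$, at which all the maps \eqref{eq:gr} are injective on the fibres. Only countably many points are excluded. Choose local coordinates $z_1,\dots,z_n$ on $X$ centred at $c$, whose differentials at $c$ are adapted to \eqref{eq:flag}. Order the exponents $a\in\nn^n$ first by the multidegree of $z^a$, and then lexicographically. This is a total order, compatible with addition.

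To a non-zero section of $\cm_c^m$ we assign the smallest exponent occurring in its Taylor series at $c$. Let $A_m\subset\nn^n$ be the set of exponents so obtained. By the choice of $c$, the fibre of $\ce^k_m$ at $c$ consists of the sections whose Taylor series involves only multidegrees $\geq k$. So exactly $r_{m,k}$ elements of $A_m$ have multidegree $k$. Hence $\#A_m=\rk\ce_m$, and \eqref{eq:deg} becomes
\begin{equation}\label{eq:mean}
\mu(\ce_m)-\deg(\cm^m|_\sigma)\leq\frac1{\#A_m}\sum_{a\in A_m}\ \sum_i\nu_ia_i.
\end{equation}

We have $A_0=\{0\}$ and $A_m+A_{m'}\subset A_{m+m'}$. For $a\in A_m$, the number $|a|$ is the multiplicity at $c$ of a divisor of degree $mNd$, so $|a|\leq mNd$. If $t<\eps(L)$, then $\cm_c^m$ separates jets of order $\lfloor mNt\rfloor$ at $c$ for all large $m$ \cite[Thm.~5.1.17]{La}. In that case $A_m$ contains all lattice points of $\Sigma_{mNt}$.

Let $\Delta$ be the closed convex hull of $\bigcup_{m>0}\frac1{mN}A_m$. It is compact and contains $\Sigma_{\eps(L)}$. The semigroup $\{(a,m):a\in A_m\}$ is linearly bounded and generates $\nz^{n+1}$ as a group. For such semigroups, \cite[Prop.~2.1]{LM} states that
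\[
\operatorname{vol}(\Delta)=\lim_{m\to\infty}\frac{\#A_m}{(mN)^n},
\]
and this limit equals $d/n!$. Thus $A_m$ contains all but $o(m^n)$ of the lattice points of $mN\Delta$. Consequently the mean of $\frac1{mN}A_m$ tends to the barycentre of $\Delta$. Now divide \eqref{eq:mean} by $mN$ and apply Cor.~\ref{cor:slope}.
\end{proof}

The following estimate is a standard comparison with a cone. For $n=2$ it is the convex-geometric counterpart of the bound of Abban and Zhuang for local stability thresholds in terms of Seshadri constants \cite{AZ}.

\begin{lem}\label{lem:convex}
Let $n\geq2$, and let $\Delta\subset\nr^n_{\geq0}$ be a convex body of volume $d/n!$ which contains $\Sigma_t$. Put $T:=d/t^{n-1}$. Then every coordinate of the barycentre of $\Delta$ satisfies
\[
\beta_i\leq\frac{T}{n+1}.
\]
If equality holds, then for $0\leq s\leq T$ the slice $\Delta\cap\{a_i=s\}$ has volume
\[
w(s):=\frac{t^{n-1}}{(n-1)!}\Bigl(1-\frac sT\Bigr)^{n-1}.
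\]
\end{lem}

\begin{proof}
Extend $w$ by zero for $s>T$, and let $v(s)$ be the volume of the slice. Both functions have integral $d/n!$. The slices are non-empty on an interval $[0,b]$, and there $v^{1/(n-1)}$ is concave by the Brunn-Minkowski theorem. The function $w^{1/(n-1)}$ is the positive part of an affine function, and $v(0)\geq w(0)$. So there is an $s_0$ with $v\geq w$ for $s<s_0$ and $v\leq w$ for $s>s_0$. Therefore
\[
\int_0^\infty s\,(v-w)\,ds=\int_0^\infty(s-s_0)(v-w)\,ds\leq0.
\]
The mean of $s$ with respect to $w$ is $T/(n+1)$, which proves the inequality. Equality forces $v=w$ almost everywhere. Then $b=T$, and $v=w$ on $[0,T]$ by continuity.
\end{proof}

\begin{thm}\label{thm:sesh}
Let $X$ be an $n$-fold which is not uniruled, and let $L$ be nef and big. Then
\[
K_X\cdot L^{n-1}\geq \frac{n+1}{n}\,(q-n)\,\eps(L)^{n-1}.
\]
\end{thm}

\begin{proof}
We may assume $n\geq2$. Let $L$ first be ample. Both sides are homogeneous of degree $n-1$ in $L$, so we can replace $L$ by a large multiple. By Miyaoka's theorem \cite{Mi}, the restriction of $\Omega^1_X$ to a general complete intersection curve $C$ is then nef. Take $C$ very general, and let \eqref{eq:flag} be the Harder-Narasimhan filtration. Then all $\nu_i$ are non-negative. Prop.~\ref{prop:bary}, Lemma \ref{lem:convex} and \eqref{eq:sum} give
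\[
\frac{(q-n)\,d}{n}\leq\sum_i\nu_i\beta_i\leq\frac{d}{(n+1)\,\eps(L)^{n-1}}\;K_X\cdot L^{n-1},
\]
which is the claim. We also see that $K_X\cdot L^{n-1}\geq0$.

If $L$ is only nef and big, apply this to $L+\delta H$, with $H$ ample and $\delta>0$ rational, and let $\delta$ tend to $0$. For $q\geq n$ we use $\eps(L+\delta H)\geq\eps(L)$. For $q<n$ the inequality $K_X\cdot L^{n-1}\geq0$ suffices.
\end{proof}

\begin{rem}\label{rem:higher}
Let $X$ and $L$ be as in Thm.~\ref{thm:sesh}, with $n\geq2$. If $\eps(L)^{n-1}\geq\frac{2n}{n+1}$, then $g(L)\geq q$. If $\eps(L)\geq1$, then $g(L)\geq\frac{n+1}{2n}\,q$.
\end{rem}

Indeed, Thm.~\ref{thm:sesh} and $K_X\cdot L^{n-1}\geq0$ give $K_X\cdot L^{n-1}\geq2(q-n)$ in the first case. Moreover $L^n\geq\eps(L)^n>1$, so that
\[
2g(L)-2\geq2(q-n)+2(n-1)=2q-2.
\]
In the second case we get
\[
2g(L)-2\geq\frac{n+1}{n}(q-n)+n-1=\frac{n+1}{n}\,q-2.
\]

\section{Inequalities for surfaces and the case of equality}

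From now on $X$ is a surface. A fibration is a surjective morphism $X\to B$ onto a smooth curve, with connected fibres. We write $F$ for a general fibre, $h$ for its genus, and $b$ for the genus of $B$. If $L$ is nef and big, then $L\cdot F\geq1$.

We use two facts from \cite{Be}. First, the relative canonical class of a relatively minimal fibration with $h\geq2$ is nef. The canonical bundle formula shows that this also holds for $h=1$. Secondly $q\leq b+h$, and if equality holds with $h\geq2$, then $X$ is birational to $B\times F$.

\begin{lem}\label{lem:fib}
Suppose that $\kappa(X)\geq0$, and let $L$ be nef and big. For every fibration $X\to B$ we have
\[
K_X\cdot L\geq(2b-2)\,L\cdot F+(h-1)\,\frac{L^2}{L\cdot F}.
\]
\end{lem}

\begin{proof}
We have $h\geq1$. Let $\omega$ be the pull-back of the relative canonical class of a relatively minimal model. Then $\omega$ is nef, $\omega\cdot F=2h-2$, and $K_{X/B}-\omega$ is effective.

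Let $\omega'$ and $F'$ be the orthogonal projections of $\omega$ and $F$ to $L^\perp$. Since $\omega^2\geq0$ and $F^2=0$, we have
\[
-(\omega')^2\leq\frac{(L\cdot\omega)^2}{L^2},\qquad -(F')^2=\frac{(L\cdot F)^2}{L^2}.
\]
The intersection form on $L^\perp$ is negative definite, so the Cauchy-Schwarz inequality gives
\[
2h-2=\frac{(L\cdot\omega)(L\cdot F)}{L^2}+\omega'\cdot F'\leq2\,\frac{(L\cdot\omega)(L\cdot F)}{L^2}.
\]
Combine this with $K_X\cdot L\geq(2b-2)\,L\cdot F+L\cdot\omega$.
\end{proof}

The curves which make a Seshadri constant small are controlled by a result of Ein and Lazarsfeld \cite{EL}, in the refined form of \cite[Thm.~A]{KSS} and \cite{Ba}. Let $\Gamma$ be a general member of a two-dimensional family of integral curves having a point of multiplicity $m\geq2$ which moves in an open subset of $X$. Then $\Gamma^2\geq m(m-1)+\gamma$, where $\gamma$ is the gonality of the normalization of $\Gamma$.

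There are only countably many families of pointed curves. So every integral curve with multiplicity $m\geq2$ at a very general point satisfies this bound. If $\kappa(X)\geq0$, such a curve is not rational, and hence
\begin{equation}\label{eq:el}
\Gamma^2\geq m^2-m+2.
\end{equation}

\begin{lem}\label{lem:eps}
Suppose that $\kappa(X)\geq0$, and let $L$ be nef and big.
\begin{itemize}
\item[i)] We have $\eps(L)\geq1$.
\item[ii)] Let $t\in\{1,2\}$ and $L^2\geq2t^2$. Then $\eps(L)\geq4t/3$, or $X$ has a fibration with $L\cdot F\leq t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma$ be an integral curve with multiplicity $m\geq1$ at a very general point. It moves in a family which covers $X$, so $\Gamma^2\geq0$ and $L\cdot\Gamma\geq1$. If $m\geq2$, then \eqref{eq:el} and the Hodge index theorem give
\begin{equation}\label{eq:hodge}
(L\cdot\Gamma)^2\geq L^2\,(m^2-m+2).
\end{equation}
The right hand side exceeds $(m-1)^2$. Thus $L\cdot\Gamma\geq m$ in all cases. This proves i), which is the argument of \cite{EL}.

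For ii), suppose that $\eps(L)<4t/3$, and choose $\Gamma$ with $L\cdot\Gamma<4tm/3$. If $m\geq2$, then \eqref{eq:hodge} implies $m^2-9m+18<0$, so $m\in\{4,5\}$. Since $L\cdot\Gamma$ is an integer, \eqref{eq:hodge} also excludes these values:
\[
\begin{array}{c|cccc}
(t,m)&(1,4)&(1,5)&(2,4)&(2,5)\\ \hline
2t^2(m^2-m+2)&28&44&112&176\\
\text{lower bound for }L\cdot\Gamma&6&7&11&14\\
4tm/3&16/3&20/3&32/3&40/3
\end{array}
\]
Hence $m=1$ and $L\cdot\Gamma\leq t$. Now $\Gamma^2\leq(L\cdot\Gamma)^2/L^2\leq1/2$, so $\Gamma^2=0$. The integral members of the family of $\Gamma$ are therefore pairwise disjoint. As they cover a dense open subset of $X$, they are the general fibres of a fibration.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a surface, and let $L$ be nef and big.
\begin{itemize}
\item[i)] If $L^2\geq 2$, then $g(L)\geq q$. If moreover $\kappa(X)\geq 0$, then
\[
K_X\cdot L\geq 2q-4.
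\]
\item[ii)] If $L^2=1$, then $g(L)\geq \frac34\, q$.
\end{itemize}
\end{thm}

\begin{proof}
By Kawamata-Viehweg vanishing and Riemann-Roch,
\[
0\leq h^0(K_X+L)=p_g-q+g(L).
\]
This settles the case $p_g=0$ of the bounds on $g(L)$. So we may assume $\kappa(X)\geq0$. Then $K_X\cdot L\geq0$ and $g(L)\geq2$, and we may also assume $q\geq3$.

Let $L^2\geq2$, and apply Lemma \ref{lem:eps} with $t=1$. If $\eps(L)\geq4/3$, then Thm.~\ref{thm:sesh} gives
\[
K_X\cdot L\geq\frac32\,(q-2)\cdot\frac43=2q-4.
\]
Otherwise there is a fibration with $L\cdot F=1$, and Lemma \ref{lem:fib} gives
\[
K_X\cdot L\geq(2b-2)+2(h-1)\geq2q-4.
\]
In both cases $2g(L)-2=K_X\cdot L+L^2\geq2q-2$. This proves i). Part ii) follows from Lemma \ref{lem:eps} i) and Remark \ref{rem:higher}.
\end{proof}

Let $F_1$ and $F_2$ be the fibres of the two projections of a product of curves. For $L=F_1+F_2$, both inequalities of part i) are equalities. The converse below was studied for effective $L$ in \cite{Fk0} and \cite{MPP1}.

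\begin{prop}\label{prop:eq}
Let $X$ be a surface of general type, and let $L$ be ample with $L^2\geq2$ and $g(L)=q$. Then $X$ is a product of two curves, and $L$ is numerically equivalent to $F_1+F_2$.
\end{prop}

\begin{proof}
Thm.~\ref{thm:main} forces $L^2=2$ and $K_X\cdot L=2q-4$. Since $K_X\cdot L>0$, we have $q\geq3$.

We first show that $\eps(L)<4/3$. Assume the contrary. Take $k$ large and a very general curve $C\in|kL|$, so that $\Omega^1_X|_C$ is nef and $H^0(K_X-C)=0$. As $q\geq3$, some non-zero $\alpha\in H^0(\Omega^1_X)$ vanishes at a point of $C$. By the Lefschetz theorem it does not vanish along $C$. Let $\Omega_1\subset\Omega^1_X|_C$ be the line subbundle containing $\alpha$, and let $G_2$ be the quotient. This is a filtration as in \eqref{eq:flag}, with $\nu_1>0$ and $\nu_2\geq0$.

Suppose that $\nu_2=0$. Then $h^0(G_2)\leq1$, so a space of $1$-forms of dimension at least $q-1$ restricts to sections of $\Omega_1$. The wedge product of any two of these forms vanishes along $C$, and hence on $X$. By the Castelnuovo-de Franchis theorem, $X$ has a fibration with $b\geq q-1$. Since $h\geq2$, Lemma \ref{lem:fib} gives $K_X\cdot L>2q-4$, which is false. Thus $\nu_2>0$.

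Apply Prop.~\ref{prop:bary} to $kL$, and rescale the body by $1/k$. We obtain a convex body $\Delta\supset\Sigma_{4/3}$ of area $1$, with
\[
\nu_1\beta_1+\nu_2\beta_2\geq k(q-2)=\frac{\nu_1+\nu_2}{2}.
\]
Lemma \ref{lem:convex}, with $t=4/3$ and $T=3/2$, shows that $\beta_i\leq1/2$. Hence equality holds in that lemma for both coordinates.

Equality for $i=1$ says that the length of the vertical slices is an affine function on $[0,3/2]$. The upper boundary of $\Delta$ is concave and the lower boundary is convex, so both are affine. The lower one vanishes on $[0,4/3]$, and therefore on $[0,3/2]$. So the slice $a_2=0$ has length $3/2$. But equality for $i=2$ says that this length is $4/3$, a contradiction.

By Lemma \ref{lem:eps} there is a fibration with $L\cdot F=1$. Lemma \ref{lem:fib} then shows that $q=b+h$. So the minimal model of $X$ is $B\times F$, and $b,h\geq2$. Write
\[
K_X\equiv(2b-2)F_1+(2h-2)F_2+R,
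\]
where the $F_i$ are pulled back from $B\times F$, and $R$ is the effective exceptional divisor. Since $L$ is ample and $K_X\cdot L=2b+2h-4$, we get $R=0$ and $L\cdot F_1=L\cdot F_2=1$. Finally, $L-F_1-F_2$ is orthogonal to $L$ and has square zero, so it is numerically trivial.
\end{proof}

\section{Connection with curves of small genus}

When $L$ is represented by a curve, the inequality $g(L)\geq q$ is classical, and one asks which values above $q$ occur. Mendes Lopes, Pardini and Pirola showed that a surface of general type which carries a $1$-connected divisor $C$ with $C^2>0$ and $p_a(C)=q$ is birational to a product of two curves or to the symmetric square of a curve \cite{MPP1}. In \cite{MPP2} they studied curves with $C^2>0$ in the range
\[
q<p_a(C)<2q-1,
\]
and asked whether such curves exist. Albano and Pirola found examples \cite{AP}. Thm.~\ref{thm:sesh} implies that every integral curve in this range has $C^2\leq7$, whatever the value of $q$:

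\begin{thm}\label{thm:curves}
Let $X$ be a surface with $\kappa(X)\geq0$, and let $C\subset X$ be an integral curve with $C^2\geq8$. Then
\[
p_a(C)\geq2q+1.
\]
\end{thm}

\begin{proof}
By adjunction it suffices to show that $K_X\cdot C\geq4q-8$. The line bundle $L=\co_X(C)$ is nef and big, so $K_X\cdot C\geq0$, and we may assume $q\geq3$. Apply Lemma \ref{lem:eps} with $t=2$. If $\eps(L)\geq8/3$, the claim follows from Thm.~\ref{thm:sesh}.

Otherwise there is a fibration with $C\cdot F\leq2$. If $C\cdot F=1$, then $C$ is a section and $K_X\cdot C=2b-2-C^2$, which contradicts Lemma \ref{lem:fib}. So $C\cdot F=2$, and the same lemma gives
\[
K_X\cdot C\geq2(2b-2)+4(h-1)\geq4q-8.
\]
\end{proof}

The bound is attained on a product of two hyperelliptic curves. The pull-back of a general curve of bidegree $(1,1)$ on $\mathbb{P}^1\times\mathbb{P}^1$ has $C^2=8$ and genus $2q+1$.

The symmetric squares in \cite{MPP1} belong to the case which Thm.~\ref{thm:main} leaves open. If $L^2=1$, then $K_X\cdot L$ is odd, and the conjectures of Fujita and Fukuma become the same statement:

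\begin{conj}[Fujita, Fukuma]\label{conj:one}
Let $X$ be a surface of general type, and let $L$ be nef with $L^2=1$. Then $K_X\cdot L\geq2q-3$.
\end{conj}

Equality holds on the symmetric square of a curve, for the class of the divisors containing a fixed point. Since $\eps(L)\leq\sqrt{L^2}=1$, Thm.~\ref{thm:sesh} cannot give more than $K_X\cdot L\geq\frac32(q-2)$ in this situation. A proof of Conj.~\ref{conj:one} therefore needs an additional idea.

\end{document}
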